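\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introcor}[introthm]{Corollary}
\newtheorem{introdefn}[introthm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bfG}{\mathbf{G}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\tg}{\widetilde{\mathfrak{g}}}
\newcommand{\tp}{\widetilde{\mathfrak{p}}}
\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}
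\DeclareMathOperator{\Un}{U}
\DeclareMathOperator{\Or}{O}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Dens}{Dens}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\ori}{or}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{Hadwiger-type finiteness for non-compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Valuation, convex body, Hadwiger theorem, reductive group, moment map, invariant distribution.}
\subjclass[2020]{52B45, 53C65, 22E46, 14L30}

\begin{abstract}
Let $G$ be a real linear algebraic group. For compact $G$, Alesker proved that the $G$-invariant, translation invariant continuous valuations on convex bodies form a finite-dimensional space exactly when $G$ is transitive on the sphere. We extend this theorem to non-compact groups. If $G$ is reductive and has finitely many orbits on the sphere, then even the generalized valuations, equivariant with values in any finite-dimensional representation, form a finite-dimensional space. Conversely, this property forces the number of orientable orbits to be finite. We deduce necessary and sufficient conditions for all complex algebraic groups and for all reductive subgroups of $\Or(p,q)$.
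\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be a real vector space of dimension $n\geq 2$, let $W:=V^*$, and let $S:=(W\setminus\{0\})/\R_{>0}$. Let $\bfG$ be a connected algebraic subgroup of $\GL(V)$ defined over $\R$, and let $G$ be the identity component of $\bfG(\R)$. Denote by $\Val=\bigoplus_{k=0}^n\Val_k$ the space of translation invariant continuous valuations on convex bodies in $V$, graded by homogeneity. Denote by $\Val^{-\infty}=\bigoplus_k\Val_k^{-\infty}$ the larger space of generalized valuations (see \S\ref{subsec:ValPrel} for the definitions).

For compact $G$, Alesker \cite{Ale00,Ale07} showed that $\dim\Val^G<\infty$ if and only if $G$ is transitive on $S$. We address the problem of finding the non-compact groups for which such a finiteness theorem holds.

\begin{introdefn}
The group $G$ has the \emph{Hadwiger property} if
$$\dim(\Val^{-\infty}\otimes E)^G<\infty$$
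for every finite-dimensional representation $E$ of $G$.
\end{introdefn}

Our main result is the following theorem.

\begin{introthm}[\S\ref{subsec:main}]\label{thm:red}
If $\bfG$ is reductive and $G$ has finitely many orbits on $S$, then $G$ has the Hadwiger property. In particular, $\Val^G$ and $(\Val^{-\infty})^G$ are finite-dimensional.
\end{introthm}

Under a stronger assumption on the orbits, reductivity is not needed and there is a bound that does not depend on the group.

\begin{introthm}[\S\ref{subsec:main}]\label{thm:bound}
If $\bfG(\C)$ has finitely many orbits on $\bP(W_\C)$, then for every $k$ and every finite-dimensional representation $E$ of $G$,
$$\dim(\Val_k^{-\infty}\otimes E)^G\leq 2^n\binom{n}{k}^2\dim E.$$
\end{introthm}

In the opposite direction, a single degree of homogeneity already restricts the orbits.

\begin{introthm}[\S\ref{subsec:main}]\label{thm:conv}
Let $0<k<n$. If $\dim(\Val_k^{-\infty}\otimes E)^G<\infty$ for every finite-dimensional representation $E$ of $G$, then only finitely many $G$-orbits on $S$ are orientable.
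\end{introthm}

\begin{introcor}[\S\ref{subsec:main}]\label{cor:iff}
Suppose that one of the following holds:
\begin{enumerate}[(a)]
\item $\bfG$ is reductive, and all but finitely many $G$-orbits on $S$ are orientable.
\item $V$ is a complex vector space and $G$ is a complex algebraic subgroup of $\GL_\C(V)$, not necessarily reductive.
\end{enumerate}
Then $G$ has the Hadwiger property if and only if it has finitely many orbits on $S$.
\end{introcor}

The method comes from the work of Aizenbud and Gourevitch \cite{AG} on multiplicities in non-spherical spaces. Their idea is that a subgroup which is too small to control all representations of a reductive group still controls the small ones, provided that a suitable fiber of the moment map has at most Lagrangian dimension. As a representation of $\GL(V)$, the space of valuations is attached to matrices of rank one. This is why the answer is expressed in terms of the sphere in every degree $k$, although $G$ may have continuous families of orbits on the Grassmannians.

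The dimension condition of \cite{AG} concerns complex points, and it fails for some of the groups in Theorem \ref{thm:red}, including the compact group $\Sp(m)$. We replace it by the following real criterion.

\begin{introthm}[\S\ref{subsec:circles}]\label{thm:circle}
Let $\bfG$ be reductive, and choose an inner product on $W$ for which $G$ is self-adjoint. Then $G$ has finitely many orbits on $S$ if and only if no great circle is orthogonal, at each of its points, to the orbit through that point.
\end{introthm}

\subsection{Scalar and continuous valuations}

The coefficients $E$ cannot be dropped from Theorem \ref{thm:conv}. Indeed, the group of positive homotheties fixes every point of $S$, yet its only invariant valuations are the multiples of the Euler characteristic. For several large classes of groups, however, Alesker's theorem extends in its original scalar form. Recall that a representation of a complex reductive group is called \emph{visible} if every fiber of the quotient map consists of finitely many orbits.

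\begin{introthm}[\S\ref{subsec:appl}]\label{thm:scalar}
Let $\bfG\subset\SL(V)$ be reductive, and suppose that one of the following holds:
\begin{enumerate}[(a)]
\item\label{it:orth} $G$ preserves a non-degenerate quadratic form, of any signature.
\item\label{it:vis} $W_\C$ is a visible representation of $\bfG(\C)$.
\item\label{it:simple} $\bfG(\C)$ is simple and $W_\C$ is irreducible.
\end{enumerate}
Then the following are equivalent.
\begin{enumerate}[(i)]
\item\label{it:cont} $\dim\Val^G<\infty$.
\item\label{it:gen} $\dim(\Val^{-\infty})^G<\infty$.
\item\label{it:orb} $G$ has finitely many orbits on $S$.
\end{enumerate}
\end{introthm}

For a definite form, case \eqref{it:orth} is Alesker's theorem. For continuous valuations the sufficiency of \eqref{it:orb} holds in complete generality.

\begin{introthm}[\S\ref{subsec:main}]\label{thm:cont}
If $G$ has finitely many orbits on $S$, then $\dim(\Val\otimes E)^G<\infty$ for every finite-dimensional representation $E$ of $G$.
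\end{introthm}

This is false for generalized valuations. In Appendix \ref{app:ex} we exhibit a solvable group $G\subset\SL_6(\R)$ with three orbits on $S$ and $\dim(\Val^{-\infty})^G=\infty$. Thus reductivity cannot be omitted from Theorem \ref{thm:red}.

\subsection{Homogeneous spaces}

The same arguments apply to Alesker's generalized valuations on manifolds \cite{Ale07,AB}.

\begin{introcor}[\S\ref{subsec:appl}]\label{cor:hom}
Let a Lie group $L$ act transitively on a manifold $M$, let $x\in M$, and let $V:=T_xM$. Suppose that the image of the stabilizer $L_x$ in $\GL(V)$ contains a group $G$ satisfying the assumptions of Theorem \ref{thm:red} or of Theorem \ref{thm:bound}. Then the space of $L$-invariant generalized valuations on $M$ is finite-dimensional.
\end{introcor}

\subsection{Background and motivation}

Hadwiger \cite{Had} proved that $\Val^{\SO(n)}$ is spanned by the intrinsic volumes. Finite-dimensionality is what makes this theorem effective, since it reduces formulas of integral geometry to the determination of finitely many constants. Alesker's theorem identifies the compact groups for which this approach is available.

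For non-compact groups there are few continuous invariant valuations, and it is natural to allow generalized ones. Alesker and Faifman \cite{AF} took this step for the Lorentz group. Bernig and Faifman \cite{BF} classified the continuous and the generalized invariant valuations for all the groups $\SO^+(p,q)$. Pseudo-Riemannian space forms are treated in \cite{BFS}, valuations of contact and symplectic origin in \cite{Fai}, and invariant valuations on Lie groups in \cite{BFK}. In the non-compact linear cases, finite-dimensionality was obtained from a classification specific to the group. To our knowledge, no general criterion was available.

\subsection{Examples}

Theorem \ref{thm:bound} applies to the following groups (see \cite{Kac} for the irreducible cases):
\begin{itemize}
\item $\SO^+(p,q)$, $\Sp_{2m}(\R)$, $\Un(p,q)$, and $\SU(p,q)$ with $p+q\geq 3$, in their standard representations;
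\item $\SL_a(\R)\times\SL_b(\R)$ on $a\times b$ matrices, and $\SL_m(\R)$ on symmetric or on skew-symmetric matrices;
\item $\SL_m(\R)$ on $\Lambda^3\R^m$ for $m=6,7,8$;
\item the split groups $G_2$, $E_6$, $E_7$ in dimensions $7$, $27$, $56$;
\item the linear Galilei group $\SO(n-1)\ltimes\R^{n-1}$.
\end{itemize}
The groups $\Sp(p,q)$ and $\SL_m(\bH)$, acting on $\bH^{p+q}$ and $\bH^m$, have finitely many real orbits on $S$ but infinitely many complex orbits on $\bP(W_\C)$. They are covered by Theorem \ref{thm:red} and not by Theorem \ref{thm:bound}.

Isotropy representations of semisimple symmetric spaces are visible \cite{KR}. Hence Corollary \ref{cor:hom} applies to all such spaces of rank one.

\subsection{Related results}

That valuations form a small representation of $\GL(V)$ goes back to \cite{Ale01}; the decomposition under $\SO(n)$ is given in \cite{ABS}. Once the problem is transferred to distributions on $S$, the finiteness in Theorem \ref{thm:bound} also follows from \cite{AG}, and a bound with an unspecified constant follows from \cite{Tau21}. Our proof of that theorem is an explicit version of the argument of \cite[\S 1.1 and \S 2.3]{AG}, which combines a generic maximal compact subgroup with a theorem of Yamashita \cite{Yam}.

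Theorem \ref{thm:red} does not follow from these results. To prove it we use a maximal compact subgroup adapted to $G$, together with minimal vectors in the sense of \cite{KN,RS}. Passing to invariants of a compact group in an associated graded module is a standard device. For a recent argument with Gaussians and the moment map in the study of invariant distributions, see \cite{LXY}.

The idea of integrating over orientable orbits is taken from Tauchi \cite{Tau19}, who considered the family of all degenerate principal series. What we add in Theorem \ref{thm:conv} is the passage to valuations of one fixed degree. The group and the distributions in Appendix \ref{app:ex} are modeled on his example \cite{Tau18}. The proof of Theorem \ref{thm:cont} uses the method of Bruhat \cite{Bru}.

\subsection{Open questions}

Our results do not decide the Hadwiger property in two situations. In the first, $G$ has infinitely many orbits on $S$, of which only finitely many are orientable. In the second, $\bfG$ is not reductive, and the number of real orbits is finite while the number of complex orbits is infinite.

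Outside the classes of Theorem \ref{thm:scalar} we have no necessary and sufficient condition for the finite-dimensionality of the scalar invariants alone. Finally, our bounds do not give the exact dimensions, and it would be interesting to compute them, starting with $\Un(p,q)$.

\subsection{Structure of the paper}

In \S\ref{sec:geo} we attach a graded algebra to $G$ and an inner product, estimate its size, and prove Theorem \ref{thm:circle}. In \S\ref{sec:dist} we use this algebra to bound spaces of equivariant distributions on $S$, and we construct such distributions from orbits. In \S\ref{sec:val} we pass from distributions to valuations and back, and prove the remaining results. Appendix \ref{app:orth} contains a case check needed for Theorem \ref{thm:scalar}, and Appendix \ref{app:ex} contains the solvable example.

\section{Geometry}\label{sec:geo}

\subsection{Preliminaries and notation}\label{subsec:GeoPrel}

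We regard $G$ as a subgroup of $\GL(W)$ through the dual action, and denote its real Lie algebra by $\fg$. Put $\tG:=\R_{>0}\cdot G$ and $\tg:=\fg+\R\Id$. The $G$-orbits on $S$ correspond to the $\tG$-orbits on $W\setminus\{0\}$.

We use standard facts on semi-algebraic sets, for which we refer to \cite{BCR}. Every orbit is a semi-algebraic submanifold, and its boundary is a union of orbits of smaller dimension. The real points of a complex orbit form finitely many real orbits. Therefore, if $\bfG(\C)$ has finitely many orbits on $\bP(W_\C)$, then $G$ has finitely many orbits on $S$.

The moment map $\mu:T^*W=W\times V\to\tg^*$ is given by $\mu(w,v)(X)=\langle Xw,v\rangle$. Its zero fiber is the union of the conormal bundles of the $\tG$-orbits. The same holds for its complexification $\mu_\C$.

Let $q$ be an inner product on $W$, extended bilinearly to $W_\C$. For an endomorphism $X$ of $W$ put
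$$q_X(w):=q(Xw,w).$$
Let $\C[W]$ be the algebra of complex polynomials on $W$, and let $J_q\subset\C[W]$ be the ideal generated by the $q_X$ with $X\in\tg$. Put
$$R_q:=\C[W]/J_q,\qquad K_q:=G\cap\Or(q),$$
and let $Y_q\subset W_\C$ be the zero set of $J_q$. The compact group $K_q$ preserves $J_q$, so it acts on the graded algebra $R_q$.

The set $Y_q$ is the intersection of $\mu_\C^{-1}(0)$ with the graph of $q:W_\C\to V_\C$. Equivalently, it parametrizes the nilpotent matrices of rank at most one that are orthogonal to both $\fg$ and $\mathfrak{so}(q)$. This is the intersection studied in \cite[\S 2.3]{AG}, in the case of the minimal nilpotent orbit.

\subsection{Generic inner products}

\begin{prop}\label{prop:generic}
If $\bfG(\C)$ has finitely many orbits on $\bP(W_\C)$, then $\dim R_q\leq 2^n$ for some inner product $q$.
\end{prop}

\begin{proof}
The variety $\mu_\C^{-1}(0)$ is a finite union of conormal bundles, so it has dimension $n$. Let $B$ be the space of symmetric bilinear forms on $W_\C$, and let
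$$Z:=\{(w,q)\in(W_\C\setminus\{0\})\times B\ \mid\ \mu_\C(w,q(w,\cdot))=0\}.$$
For $w\neq0$ the linear map $B\to V_\C$, $q\mapsto q(w,\cdot)$, is onto. Hence
$$\dim Z\leq n+(\dim B-n)=\dim B.$$
The non-empty fibers of the projection $Z\to B$ are stable under scaling of $w$, so they have positive dimension. Thus the projection is not dominant. Real inner products are Zariski dense in $B$, and so one of them satisfies $Y_q=\{0\}$.

For this $q$ the quadrics $q_X$ have no common zero in $\bP(W_\C)$. Therefore $n$ generic linear combinations of them form a regular sequence. The quotient of $\C[W]$ by this sequence has dimension $2^n$ and maps onto $R_q$.
\end{proof}

\subsection{Reductive groups and horizontal circles}\label{subsec:circles}

In this subsection $\bfG$ is reductive. By \cite{Mos} there is an inner product $q$ for which $G$ is self-adjoint. Fix any such $q$, put $K:=K_q$, and identify $S$ with the unit sphere. We have $\tg=\fk\oplus\tp$, where $\fk=\operatorname{Lie}K$ consists of skew-symmetric operators and $\tp\ni\Id$ consists of symmetric ones.

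Call a great circle \emph{horizontal} if at each of its points it is orthogonal to the orbit through that point. For a circle $c(t)$ this means that $q(Xc(t),c'(t))=0$ for all $X\in\fg$ and all $t$.

\begin{lemma}\label{lem:ab}
Let $a,b\in W$, not both zero, satisfy
\begin{equation}\label{=ab}
q(Xa,b)=0\quad\forall X\in\tg,\qquad q(Xa,a)=q(Xb,b)\quad\forall X\in\tp.
\end{equation}
Then there exists a horizontal circle.
\end{lemma}

\begin{proof}
Taking $X=\Id$, we see that $a$ and $b$ are orthogonal and have equal length, which we may take to be $1$. Let $X\in\tg$. Since $\tg$ is closed under adjoints, $q(Xb,a)=0$. The second equality in \eqref{=ab} also holds for this $X$, since both sides vanish on $\fk$. For $c(t):=a\cos t+b\sin t$ we get
\begin{multline*}
q(Xc(t),c'(t))=\cos^2t\cdot q(Xa,b)-\sin^2t\cdot q(Xb,a)\\
+\sin t\cos t\cdot\big(q(Xb,b)-q(Xa,a)\big)=0.\qedhere
\end{multline*}
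\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:circle}]
Suppose that there are finitely many orbits. They divide any great circle into finitely many semi-algebraic subsets, so one orbit contains an arc of the circle. Along this arc the circle is tangent to the orbit, and thus it is not horizontal.

Conversely, suppose that there is no horizontal circle. Identify $V$ with $W$ using $q$, so that $X\in\tp$ acts on $T^*W=W\times W$ by $(X,-X)$, and put $\Lambda:=\mu^{-1}(0)$.

\emph{Step 1. There are finitely many pairs $(A_i,B_i)$ of mutually orthogonal subspaces of $W$ such that $\Lambda\subset\bigcup_iK\cdot(A_i\times B_i)$.}

Let $(w,v)\in\Lambda$, and let $(a,b)\in\Lambda$ be a shortest vector in the closure of its $\tG$-orbit. Differentiating $|e^{tX}a|^2+|e^{-tX}b|^2$ at $t=0$ for $X\in\tp$, we see that $(a,b)$ satisfies \eqref{=ab}. By Lemma \ref{lem:ab} it is zero. The real Hilbert--Mumford criterion \cite{Bir,RS} now gives $X\in\tp$ such that $(e^{tX}w,e^{-tX}v)\to0$ as $t\to+\infty$. Thus $w$ lies in the sum of the negative eigenspaces of $X$, and $v$ lies in the sum of the positive ones. Every $X\in\tp$ is $K$-conjugate to an element of a fixed maximal abelian subspace of $\tp$, and the elements of this subspace give only finitely many such pairs of sums.

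\emph{Step 2. If $(w(t),v(t))$ is a semi-algebraic curve in $\Lambda$, then $q(w'(t),v(t))=0$ on some subinterval.}

By Step 1 and semi-algebraic choice, on some subinterval we can write $w=ka$ and $v=kb$, where $k(t)\in K$, $a(t)\in A_i$ and $b(t)\in B_i$ are $C^1$ curves and $i$ is fixed. Then
$$q(w',v)=q(k'k^{-1}w,v)+q(a',b)=0,$$
since $(w,v)\in\Lambda$ and $A_i\perp B_i$.

\emph{Step 3. The number of orbits is finite.}

Partition $W\setminus\{0\}$ according to the dimension of $\tg w$, and then repeatedly split off the smooth locus of top dimension. This gives a finite partition into $\tG$-stable semi-algebraic analytic submanifolds, on each of which $\dim\tg w$ is constant. It is enough to show that orbits are open in these submanifolds, since each of them has finitely many components.

If this fails, one of the submanifolds contains a semi-algebraic analytic curve $w(t)$ with $w'(t)\notin\tg w(t)$ for all $t$. Let $v(t)$ be the component of $w'(t)$ orthogonal to $\tg w(t)$. Then $(w(t),v(t))\in\Lambda$ and $q(w',v)=|v|^2>0$, contradicting Step 2.
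\end{proof}

The algebra $R_q$ may be infinite-dimensional for this choice of $q$. However, it has finite $K$-multiplicities.

\begin{prop}\label{prop:Kfin}
If $G$ has finitely many orbits on $S$, then $\dim\Hom_K(R_q,E)<\infty$ for every finite-dimensional representation $E$ of $K$.
\end{prop}

\begin{proof}
We first show that every homogeneous $f\in\C[W]^K$ of positive degree vanishes on $Y_q$. Otherwise the closed set $Y_q\cap f^{-1}(1)$ is non-empty. Let $y=a+ib$, with $a,b\in W$, be a point of this set of minimal Hermitian norm. Then $y\neq0$.

For $X\in\tp$ we have
$$0=q_X(y)=q(Xa,a)-q(Xb,b)+2i\,q(Xa,b).$$
For $X\in\fk$, the operators $e^{itX}$ preserve $Y_q\cap f^{-1}(1)$, because they lie in the Zariski closure of $K$. By minimality,
$$0=\tfrac{d}{dt}\big|_{t=0}\|e^{itX}y\|^2=4\,q(Xa,b).$$
Thus $(a,b)$ satisfies \eqref{=ab}. By Lemma \ref{lem:ab} there is a horizontal circle, which contradicts Theorem \ref{thm:circle}.

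The algebra $R_q^K$ is a quotient of $\C[W]^K$, so it is generated by finitely many homogeneous elements of positive degree. We have just shown that these elements are nilpotent. Hence $\dim R_q^K<\infty$. By Hilbert's theorem, $(R_q\otimes E^*)^K$ is a finitely generated $R_q^K$-module. It is therefore finite-dimensional, and so is its dual $\Hom_K(R_q,E)$.
\end{proof}

\section{Invariant distributions}\label{sec:dist}

\subsection{Preliminaries and notation}

For an integer $m\geq1$, let $I_m$ be the Fr\'echet space of smooth functions $f$ on $W\setminus\{0\}$ that satisfy $f(tw)=t^{-m}f(w)$ for $t>0$. It is a representation of $\GL(V)$. All maps between such spaces will be continuous. Thus $\Hom_G(I_m,E)$ is a space of equivariant $E$-valued distributions on $S$.

We identify $\Lambda^jV$ with the constant $j$-forms on $W$, and denote by $\iota$ the contraction with the Euler vector field.

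\begin{lemma}\label{lem:forms}
The map $f\otimes\eta\mapsto f\,\iota\eta$ is a $\GL(V)$-equivariant surjection
$$I_{d+1}\otimes\Lambda^{d+1}V\to\Omega^d(S).$$
\end{lemma}

\begin{proof}
Forms on $S$ are the dilation invariant forms $\omega$ on $W\setminus\{0\}$ with $\iota\omega=0$. Such a form equals $\iota(d\log|w|\wedge\omega)$, and the coefficients of $d\log|w|\wedge\omega$ lie in $I_{d+1}$.
\end{proof}

Fix an inner product $q$. For a homogeneous polynomial $f$ of degree $d$ put $[f]:=f\cdot|w|^{-m-d}\in I_m$, and extend $[\,\cdot\,]$ linearly to $\C[W]$. This map is $\Or(q)$-equivariant, and it has dense image by the Weierstrass theorem. For an endomorphism $X$ of $W$, let $\partial_X$ be the derivative along the vector field $w\mapsto Xw$. Then $X$ acts on $I_m$ by $-\partial_X$. For $f$ homogeneous of degree $d$, direct differentiation gives
\begin{equation}\label{=raise}
[q_{\Id}f]=[f],\qquad (m+d)[q_Xf]=[\partial_Xf]-\partial_X[f].
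\end{equation}

\subsection{Finite-dimensionality}

\begin{prop}\label{prop:est}
For every inner product $q$, every $m\geq1$, and every finite-dimensional representation $E$ of $G$,
$$\dim\Hom_G(I_m,E)\leq\dim\Hom_{K_q}(R_q,E).$$
\end{prop}

\begin{proof}
Let $C\cong R_q$ be a graded $K_q$-stable complement to $J_q$ in $\C[W]$. For $\ell\in\Hom_G(I_m,E)$, the map $f\mapsto\ell[f]$ restricts to an element of $\Hom_{K_q}(C,E)$. Suppose that this restriction is zero. We prove by induction on the degree that $\ell[f]=0$ for all $f\in\C[W]$. By density this gives $\ell=0$.

A homogeneous polynomial of degree $d$ is a linear combination of an element of $C$ and of polynomials $q_{\Id}f$ and $q_Xf$, with $X\in\fg$ and $f$ homogeneous of degree $d-2$. By \eqref{=raise} and the equivariance of $\ell$,
$$\ell[q_{\Id}f]=\ell[f],\qquad (m+d-2)\,\ell[q_Xf]=\ell[\partial_Xf]+X\ell[f].$$
The right-hand sides vanish by the induction hypothesis, and $m+d-2>0$.
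\end{proof}

Combining this with Propositions \ref{prop:Kfin} and \ref{prop:generic}, we obtain the following statement.

\begin{cor}\label{cor:dist}
Let $m\geq1$, and let $E$ be a finite-dimensional representation of $G$.
\begin{enumerate}[(i)]
\item Under the assumptions of Theorem \ref{thm:red}, $\dim\Hom_G(I_m,E)<\infty$.
\item Under the assumptions of Theorem \ref{thm:bound}, $\dim\Hom_G(I_m,E)\leq2^n\dim E$.
\end{enumerate}
\end{cor}

For an arbitrary group we have finiteness once the order is bounded.

\begin{lemma}\label{lem:Bruhat}
Suppose that $G$ has finitely many orbits on $S$. Then for every $r$, the elements of $\Hom_G(I_m,E)$ that are distributions of order at most $r$ form a finite-dimensional space.
\end{lemma}

\begin{proof}
List the orbits $O_1,\dots,O_s$ in order of non-increasing dimension. Then $U_i:=O_1\cup\dots\cup O_i$ is open, and $O_i$ is closed in $U_i$. It is enough to treat, for each $i$, the equivariant distributions on $U_i$ of order at most $r$ that are supported on $O_i$.

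Filter these by the order $j\leq r$ of derivatives transversal to $O_i$. Taking the transversal symbol embeds the $j$-th graded piece into the invariant generalized sections of a $G$-equivariant vector bundle of finite rank on $O_i$ (see \cite{Bru}). Since $G$ is transitive on $O_i$, such a section is smooth and is determined by its value at one point.
\end{proof}

\subsection{Lower bounds}

\begin{prop}\label{prop:orient}
If $G$ has infinitely many orientable orbits on $S$, then $\Hom_G(I_m,\Lambda^mW)$ is infinite-dimensional for some $m\geq1$.
\end{prop}

\begin{proof}
Infinitely many orientable orbits have the same dimension $d$. Choose an orientation on each of them; it is $G$-invariant because $G$ is connected. Each such orbit $O$ is a bounded semi-algebraic set, and hence has finite $d$-dimensional volume. Thus $\omega\mapsto\int_O\omega$ is a non-zero $G$-invariant functional on $\Omega^d(S)$, given by a finite vector-valued measure carried by $O$.

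Distinct orbits are disjoint Borel sets, so these functionals are linearly independent. By Lemma \ref{lem:forms} they give linearly independent elements of $\Hom_G(I_{d+1},\Lambda^{d+1}W)$.
\end{proof}

The next lemma will allow us to change the degree.

\begin{lemma}\label{lem:codim}
A closed $\GL(V)$-stable subspace $N\subset I_m$ that contains a non-zero even function and a non-zero odd function has finite codimension.
\end{lemma}

\begin{proof}
Fix $q$, and let $H_d\subset I_m$ be the image of the harmonic polynomials of degree $d$. The $H_d$ are irreducible and pairwise inequivalent under $\Or(q)$, and their sum is dense. Hence $N$ contains some $H_d$ with $d$ even and some $H_d$ with $d$ odd. It remains to show that $H_d\subset N$ implies $H_{d+2}\subset N$.

Let $f\neq0$ be harmonic of degree $d$. It is not divisible by $q_{\Id}$, and $q_{\Id}$ is square-free. So there is a non-zero isotropic $y\in W_\C$ with $f(y)\neq0$. Choose a real $X$ with $q_X(y)\neq0$. Then $q_Xf$ is not divisible by $q_{\Id}$, which means that $[q_Xf]$ has a non-zero component in $H_{d+2}$. Since $\partial_Xf$ has degree $d$, formula \eqref{=raise} shows that $\partial_X[f]\in N$ also has a non-zero component in $H_{d+2}$.
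\end{proof}

\section{Valuation theory}\label{sec:val}

\subsection{Preliminaries}\label{subsec:ValPrel}

A \emph{valuation} is a complex-valued function $\phi$ on the compact convex subsets of $V$ such that $\phi(A\cup B)+\phi(A\cap B)=\phi(A)+\phi(B)$ whenever $A\cup B$ is convex. The translation invariant valuations that are continuous in the Hausdorff metric form a Banach representation $\Val$ of $\GL(V)$. By McMullen's theorem, $\Val=\bigoplus_{k=0}^n\Val_k$, where $\Val_k$ consists of the $k$-homogeneous valuations. The spaces $\Val_0$ and $\Val_n$ are one-dimensional. For $0<k<n$, the space $\Val_k$ contains non-zero even and non-zero odd valuations (see \cite{Ale01}).

Let $\Val_k^\infty\subset\Val_k$ be the dense Fr\'echet subspace of smooth vectors. Let $\Dens(V)$ be the line of complex Lebesgue measures, and let $\ori(V)$ be the orientation line. Following \cite{AF}, the generalized valuations are defined by
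$$\Val_k^{-\infty}:=(\Val_{n-k}^\infty)^*\otimes\Dens(V).$$
We will use the following known facts. All the maps in them are continuous and $\GL(V)$-equivariant.

\begin{thm}\label{thm:facts}\leavevmode
\begin{enumerate}[(i)]
\item\label{it:nc} \textup{(\cite{Ale06})} For $0\leq j\leq n-1$, integration over the normal cycle is a surjection
$$\Lambda^jV^*\otimes\Omega^{n-1-j}(S)\otimes\ori(V)\to\Val_j^\infty.$$
\item\label{it:PD} \textup{(\cite{Ale11,AF})} The product of valuations gives a pairing $\Val_k\times\Val_{n-k}^\infty\to\Dens(V)$, and the resulting map $\Val_k\to\Val_k^{-\infty}$ is injective.
\item\label{it:McM} \textup{(\cite{McM})} Integration against the surface area measure identifies $\Val_{n-1}$ with the continuous positively $1$-homogeneous $\Dens(V)$-valued functions on $W$, modulo the linear ones.
\item\label{it:one} \textup{(see \cite{AF,BF})} Integration against the support function identifies $\Val_1^\infty$ with the subspace of $I_{n+1}\otimes\Dens(W)$ orthogonal to the linear functions on $W$.
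\end{enumerate}
\end{thm}

By part \eqref{it:nc} and Lemma \ref{lem:forms}, for $1\leq k\leq n$ the representation $\Val_{n-k}^\infty$ is a quotient of $I_k\otimes\Lambda^kV\otimes\Lambda^{n-k}V^*\otimes\ori(V)$. Dualizing, we obtain an equivariant embedding
\begin{equation}\label{=emb}
\Val_k^{-\infty}\hookrightarrow I_k^*\otimes F_k,\qquad F_k:=\Lambda^kV^*\otimes\Lambda^{n-k}V\otimes\ori(V)\otimes\Dens(V).
\end{equation}
Note that $\dim F_k=\binom nk^2$.

\subsection{Main results}\label{subsec:main}

\begin{proof}[Proof of Theorems \ref{thm:red} and \ref{thm:bound}]
The space $\Val_0^{-\infty}$ is one-dimensional. For $k\geq1$, \eqref{=emb} embeds $(\Val_k^{-\infty}\otimes E)^G$ into $\Hom_G(I_k,F_k\otimes E)$. Both theorems now follow from Corollary \ref{cor:dist}. The statement on $\Val^G$ follows from Theorem \ref{thm:facts}\eqref{it:PD}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cont}]
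Let $k\geq1$. Theorem \ref{thm:facts}\eqref{it:PD} and \eqref{=emb} give a separately continuous bilinear map $\Val_k\times I_k\to F_k$. Since $\Val_k$ is a Banach space and $I_k$ is a Fr\'echet space, this map is jointly continuous. Hence there is an $r$ such that the image of $\Val_k$ in $I_k^*\otimes F_k$ consists of distributions of order at most $r$. Now apply Lemma \ref{lem:Bruhat}.
\end{proof}

For the converse we need to go back from distributions to valuations.

\begin{prop}\label{prop:transfer}
Let $0<j<n$ and $m\geq1$. There exist a finite-dimensional representation $F$ of $\GL(V)$ and an equivariant map $\Val_j^\infty\otimes F\to I_m$ such that the closure of its image has finite codimension.
\end{prop}

\begin{proof}
Restricting \eqref{=emb} gives a continuous equivariant injection $\Val_j^\infty\to I_j^*\otimes F_j$. The space $I_j^*$ consists of the generalized sections of a homogeneous line bundle on $S$, whose smooth sections form the space $I_{n-j}\otimes\Dens(W)$.

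By the Dixmier--Malliavin theorem \cite{DM}, $\Val_j^\infty$ is spanned by convolutions with test functions on $\GL(V)$. Since $\GL(V)$ is transitive on $S$, convolution with a test function turns a generalized section into a smooth one. We thus obtain an injection
$$\Val_j^\infty\to I_{n-j}\otimes\Dens(W)\otimes F_j,$$
which is continuous by the closed graph theorem. It defines a map
$$\alpha:\Val_j^\infty\otimes(\Dens(W)\otimes F_j)^*\to I_{n-j}.$$
The element $-\Id$ acts on $\Dens(W)\otimes F_j$ by a scalar, and $\Val_j^\infty$ contains non-zero elements of both parities. Hence the image of $\alpha$ contains non-zero functions of both parities.

Put $r:=|m-(n-j)|$. If $m\leq n-j$, compose $\alpha$ with the multiplication map $I_{n-j}\otimes S^rV\to I_m$. Otherwise compose it with the differentiation map $I_{n-j}\otimes S^rW\to I_m$. A non-zero element of $I_{n-j}$ is not killed by all polynomials of degree $r$. It is also not killed by all derivatives of order $r$, since $W\setminus\{0\}$ is connected and the element is not a polynomial. Both operations shift parity by $r$. So the image of the composition again contains non-zero functions of both parities, and Lemma \ref{lem:codim} applies to its closure.
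\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conv}]
Suppose that there are infinitely many orientable orbits. By Proposition \ref{prop:orient}, $\Hom_G(I_m,\Lambda^mW)$ is infinite-dimensional for some $m$. Composition with the map of Proposition \ref{prop:transfer}, for $j=n-k$, gives a linear map
$$\Hom_G(I_m,\Lambda^mW)\to\Hom_G(\Val_{n-k}^\infty\otimes F,\Lambda^mW)$$
with finite-dimensional kernel. Its target is $(\Val_k^{-\infty}\otimes E)^G$ for $E:=F^*\otimes\Lambda^mW\otimes\Dens(V)^*$. Hence this space is infinite-dimensional.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:iff}]
Case (a) follows from Theorems \ref{thm:red} and \ref{thm:conv}.

In case (b), let $w\in W\setminus\{0\}$. The tangent space to $\tG w$ at $w$ is either the complex space $\fg w$ or the direct sum $\fg w\oplus\R w$. In both cases it has a canonical orientation. Thus all the orbits on $S$ are orientable, and by Theorem \ref{thm:conv} the Hadwiger property implies that there are finitely many of them.

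Conversely, suppose that there are finitely many orbits on $S$. The set $\{t\in\C^\times\mid tw\in Gw\}$ is an algebraic subgroup of $\C^\times$. If it were finite, the points $e^{i\theta}w$ would lie in infinitely many $\tG$-orbits. So it equals $\C^\times$, and $G$ has finitely many orbits on $W$. The group $\bfG(\C)=G\times\overline G$ acts on $W_\C=W\oplus\overline W$ factor by factor, and thus also has finitely many orbits. Theorem \ref{thm:bound} now applies.
\end{proof}

\subsection{Applications}\label{subsec:appl}

\begin{lemma}\label{lem:two}
Let $\bfG\subset\SL(V)$ be reductive, and suppose that $\dim\Val^G<\infty$. Then $\C[W]^{\bfG}$ is either $\C$ or a polynomial algebra on one homogeneous generator.
\end{lemma}

\begin{proof}
The algebra $\C[W]^{\bfG}$ is graded, normal, and defined over $\R$. It is therefore enough to show that its Krull dimension is at most $1$. Otherwise there are algebraically independent real homogeneous invariants $f_1,f_2$, of degrees $d_1,d_2$. The functions
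$$h_s:=|f_1|^{s/d_1}|f_2|^{(1-s)/d_2},\qquad 0<s<1,$$
are continuous, even, $1$-homogeneous and $G$-invariant. They are linearly independent, because $|f_1|^{1/d_1}|f_2|^{-1/d_2}$ takes a whole interval of values. Being even, they remain independent modulo linear functions. Since $G$ acts trivially on $\Dens(V)$, Theorem \ref{thm:facts}\eqref{it:McM} gives $\dim\Val_{n-1}^G=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:scalar}]
The implication \eqref{it:orb}$\Rightarrow$\eqref{it:gen} is contained in Theorem \ref{thm:red}, and \eqref{it:gen}$\Rightarrow$\eqref{it:cont} follows from Theorem \ref{thm:facts}\eqref{it:PD}. Assume \eqref{it:cont}. By Lemma \ref{lem:two}, $\C[W]^{\bfG}$ is $\C$ or $\C[f]$.

In case \eqref{it:vis}, every vector of $W_\C$ is proportional to a vector in one of at most two fibers of the quotient map. So $\bfG(\C)$ has finitely many orbits on $\bP(W_\C)$, which implies \eqref{it:orb}.

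Case \eqref{it:simple} reduces to case \eqref{it:vis}. Indeed, an irreducible representation of a connected simple group whose invariants form a polynomial algebra is visible (see \cite{KPV,Kac} and \cite[\S 8]{PV}).

In case \eqref{it:orth}, by Proposition \ref{prop:orth} below it remains to exclude the group $\Sp_{2m}(\R)$ acting on $V=\R^{2m}\oplus\R^{2m}$. For $t>0$ put $\pi_t(x,y):=x+ty$ and $\phi_t(A):=\vol_{2m}(\pi_tA)$. Then $\phi_t\in\Val^G$. Let $A_s$ be the image of the unit cube of $\R^{2m}$ under $y\mapsto(-sy_1e_1,y)$. We have $\phi_t(A_s)=|t-s|\,t^{2m-1}$. For distinct $t$ these functions of $s$ are linearly independent, contradicting \eqref{it:cont}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:hom}]
Let $P=L\times^{L_x}S$ be the cosphere bundle of $M$. Every compactly supported smooth valuation is given by a compactly supported density on $M$ and a compactly supported $(n-1)$-form on $P$, twisted by the orientation of $M$. Generalized valuations form the dual space, so they embed equivariantly into pairs of functionals on such densities and forms (see \cite{AB}). The invariant functionals on densities are given by the constant functions.

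The bundle of $(n-1)$-forms on $P$ has a finite equivariant filtration. Over $x$, the sections of its graded pieces form the spaces $\Lambda^jV^*\otimes\Omega^{n-1-j}(S)$, on which $L_x$ acts through $\GL(V)$. By Frobenius descent (see \cite[\S 2.5]{AG09}), the $L$-invariant functionals on the sections of a graded piece correspond to functionals on $\Lambda^jV^*\otimes\Omega^{n-1-j}(S)$ that transform under $L_x$ by a fixed character of $\GL(V)$. These form a finite-dimensional space by Lemma \ref{lem:forms} and Corollary \ref{cor:dist}.
\end{proof}

\appendix
\numberwithin{lemma}{section}

\section{Orthogonal groups with one invariant}\label{app:orth}

\begin{prop}\label{prop:orth}
Let $\bfG$ be reductive and preserve a non-degenerate quadratic form $Q$ on $W$. Suppose that $\C[W]^{\bfG}=\C[Q]$. Then either $G$ has finitely many orbits on $S$, or $G$ is $\Sp_{2m}(\R)$ acting on $V=\R^{2m}\oplus\R^{2m}$.
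\end{prop}

\begin{proof}
A maximal compact subgroup $U\subset\bfG(\C)$ lies in a maximal compact subgroup of $\Or(W_\C,Q)$. It therefore preserves a real form of $W_\C$ on which $Q$ is positive definite. Invariants of a compact group separate its orbits, so $U$ is transitive on the unit sphere of this real form.

A point of this sphere is a minimal vector, so its $\bfG(\C)$-orbit is closed \cite{KN}. The orbit has dimension $n-1$, and hence it is the whole irreducible quadric $\{Q=1\}$. Thus $\bfG(\C)$ has finitely many orbits on $\bP(W_\C)$ as soon as it has finitely many orbits on the cone $\{Q=0\}$.

By the classification of Montgomery--Samelson and Borel \cite{MS,Bor}, $U$ is one of the groups
\begin{gather*}
\SO(n),\quad G_2,\quad\Spin(7),\quad\Spin(9),\quad\SU(m)\text{ or }\Un(m)\text{ with }m\geq3,\\
\Sp(m)\Sp(1),\quad\Sp(m)\Un(1),\quad\Sp(m).
\end{gather*}
Here $\Un(1)$, $\SU(2)$ and $\Un(2)$ appear as $\SO(2)$, $\Sp(1)$ and $\Sp(1)\Un(1)$. We go through the list.

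\emph{Case 1: $\SO(n)$, $G_2$, $\Spin(7)$, $\Spin(9)$.} For $\SO(n)$ the cone has finitely many orbits by Witt's theorem. The other three are irreducible representations of simple groups with a polynomial algebra of invariants, and so they are visible \cite{KPV,Kac}.

\emph{Case 2: $U\supset\SU(m)$ with $m\geq3$.} The cone consists of the pairs $(u,v)\in\C^m\oplus(\C^m)^*$ with $\langle u,v\rangle=0$. The $\SL_m(\C)$-orbit of such a pair is determined by which of $u,v$ vanish.

\emph{Case 3: $U\supset\Sp(m)\Un(1)$.} The cone consists of the pairs $(u,v)\in\C^{2m}\oplus\C^{2m}$ with $\omega(u,v)=0$, where $\omega$ is the symplectic form. The factor $\C^\times$ acts by $(tu,t^{-1}v)$. The linearly independent pairs form at most one orbit, by Witt's theorem. The pairs $(u,cu)$ with $u\neq0$ and $c\neq0$ form one orbit. The pairs with $u=0$ or $v=0$ form three orbits.

\emph{Case 4: $U=\Sp(m)$.} Now $W_\C$ is the sum of two copies of the standard representation of $\Sp_{2m}(\C)$. Thus $G$ is either $\Sp_{2m}(\R)$ acting on $\R^{2m}\oplus\R^{2m}$, or $\Sp(p,q)$ acting on $\bH^{p+q}$. In the latter case, Witt's theorem for quaternionic Hermitian forms shows that there are at most three orbits on $S$.
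\end{proof}

\section{Example with finitely many orbits and infinitely many invariant generalized valuations}\label{app:ex}

The following construction is modeled on \cite{Tau18}. Let $W:=\C^3$, viewed as a real space of dimension $n=6$. Let $\fg$ be the Lie algebra of the real linear maps
$$(z_1,z_2,z_3)\mapsto(i\theta z_1+a\bar z_2+bz_3,\ i\theta z_2+a\bar z_3,\ i\theta z_3),\qquad\theta\in\R,\quad a,b\in\C.$$
The corresponding group $G\subset\SL(W)$ is the semidirect product of the circle of unit scalars and a unipotent group. It has three orbits on $S$, given by
$$z_3\neq0;\qquad z_3=0,\ z_2\neq0;\qquad z_3=z_2=0.$$

Write $\partial_j:=\partial/\partial z_j$ and $\bar\partial_j:=\partial/\partial\bar z_j$. A distribution is invariant under the unipotent part of $G$ if and only if it is annihilated by the four vector fields
$$\bar z_2\partial_1+\bar z_3\partial_2,\qquad D:=z_2\bar\partial_1+z_3\bar\partial_2,\qquad z_3\partial_1,\qquad\bar z_3\bar\partial_1.$$
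For this it suffices that it is annihilated by $\partial_1$, by $D$, and by multiplication by $\bar z_3$. Put
$$T:=z_2\partial_3+\bar z_1\bar\partial_2,\qquad u_l:=T^l\big(|z_2|^3\delta(z_3)\big),\quad l\geq0.$$
The three operators $\partial_1$, $D$ and $\bar z_3$ annihilate $u_0$ and commute with $T$. Hence they annihilate every $u_l$. Furthermore, $T$ commutes with multiplication by complex scalars on $W$, while $u_0$ is invariant under unit scalars and homogeneous of degree $1$. Thus every $u_l$ is $G$-invariant and homogeneous of degree $1$.

Where $z_2\neq0$, the distribution $u_l$ equals $z_2^l|z_2|^3\partial_3^l\delta(z_3)$ up to terms of lower transversal order. So the $u_l$ are linearly independent on $W\setminus\{0\}$, and they define linearly independent $G$-invariant functionals on $I_7\otimes\Dens(W)$. By Theorem \ref{thm:facts}\eqref{it:one}, $\Val_1^\infty$ has finite codimension in this space. Therefore
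$$\dim(\Val_5^{-\infty})^G=\infty,$$
whereas $\dim\Val^G<\infty$ by Theorem \ref{thm:cont}.

\end{document}
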